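\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\N{\mathbb{N}}

\title[Very badly approximable numbers: a short proof]{A short proof of the characterization of very badly approximable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao, Erazo and Moreira describing the irrationals $x$ for which $\left|x-\frac pq\right|<\frac1{3q^2}$ has finitely many solutions. The last solution imposes a boundary condition on the rest of the continued fraction, and we put this condition in a form that is invariant under renormalization. This also locates the last solution exactly. Along the way we correct a uniqueness claim in the ultimately periodic case.
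\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

By Markov's theorem \cite{Markoff}, if $x$ is neither rational nor quadratic and $\kappa<3$, then $|x-p/q|<1/(\kappa q^2)$ for infinitely many rationals $p/q$. The limiting inequality
\begin{equation}\label{eq:main}
\left|x-\frac pq\right|<\frac1{3q^2}
\end{equation}
is more delicate. Cao, Erazo and Moreira \cite{CEM} determined all irrationals for which it has finitely many solutions. Using a theorem of Bugeaud \cite{Bugeaud}, they deduced that none of them is algebraic of degree at least $3$. The purpose of this paper is to give a simpler proof of their characterization.

Let $x=[x_0;x_1,x_2,\dots]$ be irrational, with convergents $p_n/q_n$, and put
\[
\lambda_n=[x_n;x_{n+1},\dots]+[0;x_{n-1},\dots,x_1]\qquad(n\ge1).
\]
Call the position $n$ \emph{bad} if $\lambda_n>3$ and \emph{good} otherwise. We use two textbook facts \cite{Khinchin}: every rational with $|x-p/q|<1/(2q^2)$ is a convergent, and $|x-p_n/q_n|=1/(\lambda_{n+1}q_n^2)$. They show that \eqref{eq:main} has as many solutions as there are bad positions. When this number is finite, let $N(x)$ be the last bad position, with $N(x)=0$ if there is none. Given $N\in\N=\{0,1,2,\dots\}$, we always write
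\[
\omega=x_{N+1}x_{N+2}\dots,\qquad t=[0;x_N,\dots,x_1]\quad(t=0\text{ if }N=0).
\]

Our notation for words follows \cite{CEM}. Put $a=22$ and $b=11$, and let $\Sigma$ be the set of right infinite words over $\{a,b\}$. For a finite word $u$ over $\{a,b\}$, let $|u|$ be its number of letters, $u^T$ its reversal, and $u^+$ the word $u$ without its first letter. A \emph{path} is a sequence of pairs $(\alpha_n,\beta_n)$ starting at $(\alpha_0,\beta_0)=(a,b)$, in which each pair comes from the preceding one by one of the operators
\[
\overline U(\alpha,\beta)=(\alpha\beta,\beta),\qquad \overline V(\alpha,\beta)=(\alpha,\alpha\beta).
\]
Let $\overline P$ be the set of all pairs that occur in paths. The following is \cite[Theorem 1.1]{CEM}.

\begin{theorem}\label{thm:main}
Let $x$ be an irrational for which \eqref{eq:main} has finitely many solutions, and let $N=N(x)$.
\begin{enumerate}
\item If $\omega$ is ultimately periodic, then for some $(\alpha,\beta)\in\overline P$ it is one of
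\[
(\beta^T)^\infty,\qquad \beta^T(\alpha^T)^\infty,\qquad 2\alpha^+\alpha^\infty,\qquad 2\alpha^+\beta^\infty.
\]
If moreover $\omega\ne a^\infty,b^\infty$, then there are factorizations over $\{a,b\}$ of the form
\begin{equation}\label{eq:fact}
\omega=\theta^Tba\,\theta R\ \text{ if }x_{N+1}=1,\qquad 2\omega=\theta^Tab\,\theta R\ \text{ if }x_{N+1}=2.
\end{equation}
Exactly one of them has $\theta$ of maximal length, and all of them satisfy
\begin{equation}\label{eq:factineq}
t<[0;R]\ \text{ if }x_{N+1}=1,\qquad t<[0;2,R]\ \text{ if }x_{N+1}=2.
\end{equation}
\item If $\omega$ is not ultimately periodic, then there is a path using both $\overline U$ and $\overline V$ infinitely often such that
\begin{align*}
\omega&=\lim\beta_n^T &&\text{and}\quad t<[0;\lim\alpha_n] &&\text{if }x_{N+1}=1,\\
\omega&=\lim2\alpha_n^+ &&\text{and}\quad t<[0;2,\lim\beta_n^T] &&\text{if }x_{N+1}=2.
\end{align*}
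\end{enumerate}
Conversely, let $x$ be any irrational and $N\in\N$. Suppose that $\omega$ and $t$ are as in \textup{(1)} or \textup{(2)}, where \eqref{eq:factineq} need only be assumed for the longest $\theta$. Then \eqref{eq:main} has at most $N$ solutions.
\end{theorem}

\begin{remark}\label{rem:unique}
In \cite{CEM} the factorization \eqref{eq:fact} is said to be unique. It need not be, and the converse can fail if an arbitrary one is used; see Section~\ref{sec:remarks}. We therefore prove \eqref{eq:factineq} for every factorization and assume it only for the longest. Whenever the factorization is unique, this is the original statement.
\end{remark}

All the cases of Theorem~\ref{thm:main} have a common description. Consider the substitutions
\[
\psi_a:\ a\mapsto a,\ b\mapsto ab,\qquad\qquad \psi_b:\ a\mapsto ba,\ b\mapsto b.
\]
A word $c\in\Sigma$ is \emph{standard} if there are words $c_0=c,c_1,c_2,\ldots\in\Sigma$ and letters $d_1,d_2,\ldots\in\{a,b\}$ with $c_{n-1}=\psi_{d_n}(c_n)$ for all $n\ge1$. We then say that $(d_n)$ \emph{directs} $c$. Our proof also gives the following equivalence.

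\begin{theorem}\label{thm:sharp}
Let $x$ be irrational and $N\in\N$. Then \eqref{eq:main} has finitely many solutions and $N(x)=N$ if and only if $\omega=hc$, where $h\in\{b,2\}$, the word $c$ is standard, and
\[
[0;a,b,c]<[0;h,x_N,\dots,x_1]<[0;b,a,c].
\]
\end{theorem}

\subsection{Earlier work and the idea of the proof}

The case $N=0$ is due to Gurwood \cite{Gurwood}, whose argument through balanced words is reproduced in \cite{CEM}; see also Harcos \cite{Harcos} and, for quadratic $x$, Florek \cite{Florek}. As explained in \cite{CEM}, a step of Gurwood's argument does not extend to $N\ge1$. The proof given there adapts Bombieri's renormalization \cite{Bombieri}. It excludes certain patterns over every alphabet $(\alpha,\beta)\in\overline P$, and examines the digits $x_N,x_{N-1},\dots$ when a pattern lies near the beginning of $\omega$. This takes some twenty lemmas.

We use the initial digits differently. They act on $c$ only through the number $L=[0;h,x_N,\dots,x_1]$, and position $N$ is bad exactly when $L$ lies between $[0;a,b,c]$ and $[0;b,a,c]$. By monotonicity, we may replace $L$ in each inequality by one of these two endpoints. The resulting condition involves $c$ alone, is symmetric in $a$ and $b$, and passes from $\psi_a(c')$ to $c'$. So only one pattern ever has to be excluded, namely $bb$ in a word beginning with $a$. The same invariance proves the converse.

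The other ingredients are known, although we prove all that we use. The lexicographic form of $\lambda_n\le3$ goes back to Markov; see \cite[Lemma 8]{Bombieri}. Lemma~\ref{lem:even} is \cite[Lemma 3.3]{CEM}, with a fixed point in place of the descent used there and in \cite[Lemma 9]{Bombieri}. Standard words are the standard episturmian words on two letters \cite{JP,AG}, and their relation to Christoffel pairs is classical \cite{ReuBook}. The two left extensions $c^Tab$ and $c^Tba$ of $c$ are familiar in Markov's theory from Reutenauer \cite{Reu} and Roy \cite[Theorem 7.6]{Roy}, and the implication (2)$\Rightarrow$(3) of Proposition~\ref{prop:key} is essentially contained in their work. De Luca, Edson and Zamboni \cite{DEZ} transport a condition of Markov type through $\psi_a$ by monotonicity and reversal, as we do in Lemma~\ref{lem:renorm}. One-sided versions of Markov's condition are studied in \cite{DEZ} and by Akiyama and Kaneko \cite{AK}.

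Section~\ref{sec:prelim} translates the problem into inequalities between words and solves them. Section~\ref{sec:proof} proves both theorems, and Section~\ref{sec:remarks} contains the example announced in Remark~\ref{rem:unique}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Continued fractions}

For $z\in[0,1]$ and a positive integer $j$, let $f_j(z)=1/(j+z)$. For a finite word $w=w_1\dots w_k$, let $f_w=f_{w_1}\circ\dots\circ f_{w_k}$. We identify an infinite word $Z$ with the number $[0;Z]$, so that $f_w(Z)=wZ$; juxtaposition of words always means concatenation. Since $f_b(z)=(1+z)/(2+z)$, we have
\begin{equation}\label{eq:identity}
f_2(z)+f_b(z)=1.
\end{equation}
The maps $f_a$ and $f_b$ are increasing contractions, with images $[\frac25,\frac37]$ and $[\frac12,\frac23]$. Hence the numerical order on $\Sigma$ is the lexicographic order with $a<b$. Their fixed points $a^\infty=\sqrt2-1$ and $b^\infty=(\sqrt5-1)/2$ are also the fixed points of the decreasing maps $f_2$ and $f_1$, respectively.

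Put $\ell_n=[0;x_n,\dots,x_1]$, with $\ell_0=0$, and $r_n=[0;x_{n+1},x_{n+2},\dots]$. Then $\lambda_n=x_n+\ell_{n-1}+r_n$. So position $n$ is good if $x_n=1$ and bad if $x_n\ge3$. If $x_n=2$, it is good exactly when
\begin{equation}\label{eq:good}
\ell_{n-1}+r_n\le1.
\end{equation}

\subsection{Cuts}

\begin{definition}
For $c\in\Sigma$ and $L\in[0,1]$, define two conditions:
\begin{align*}
A(c,L):&\qquad f_{u^T}(L)\le bZ\quad\text{whenever }c=uaZ,\\
B(c,L):&\qquad f_{u^T}(L)\ge aZ\quad\text{whenever }c=ubZ.
\end{align*}
Here $u$ is a possibly empty word over $\{a,b\}$. Thus each nonempty prefix $ua$ or $ub$ of $c$ carries one inequality, which we call the \emph{inequality of $(c,L)$ at} that prefix.
\end{definition}

Condition $A$ persists when $L$ decreases, and condition $B$ persists when $L$ increases.

\begin{lemma}\label{lem:cuts}
Let $N\in\N$, and suppose that $\omega=hc$ with $h\in\{b,2\}$ and $c\in\Sigma$. Put $L=f_h(t)$.
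\begin{enumerate}
\item If all positions $n>N$ are good, then $A(c,L)$ and $B(c,L)$ hold.
\item If $A(c,L)$ and $B(c,L)$ hold, then all positions $n\ge N+2$ are good, and so is $N+1$ provided that $t\le\frac12$.
\item The following are equivalent:
\begin{enumerate}
\item $N=0$ or position $N$ is bad;
\item $t<ac$ if $h=b$, and $t<f_2(bc)$ if $h=2$;
\item $abc<L<bac$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we go through the positions $n>N$ with $x_n=2$. Suppose that $x_n$ is the first digit of the displayed $a$ in $c=uaZ$. Then $\ell_{n-1}=f_{u^T}(L)$ and $1-r_n=1-f_2(Z)=bZ$. By \eqref{eq:good}, these positions are all good if and only if $A(c,L)$ holds.

Any other digit $x_n=2$ is the last digit of $hu$ for some prefix $u$ of $c$, and then $f_2(\ell_{n-1})=f_{u^T}(L)$. If $c=ubZ$, then \eqref{eq:good} reads $\ell_{n-1}\le f_2(Z)$, or equivalently $f_{u^T}(L)\ge aZ$. This accounts for all inequalities of $B(c,L)$ except those where $hu$ ends in $b$, and those hold because $f_{u^T}(L)\ge\frac12$. If $c=uaZ$, then $r_n<\frac12$, so $n$ is good as soon as $\ell_{n-1}\le\frac12$. For $n\ge N+2$ this is true because $x_{n-1}=2$, and for $n=N+1$ it says $t\le\frac12$.

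For (3), note that $\lambda_N=1/t+\omega$ if $N\ge1$. So (a) is equivalent to
\begin{equation}\label{eq:last}
t<\frac1{3-\omega}=f_2(1-\omega),
\end{equation}
which is (b) by \eqref{eq:identity}. Applying $f_h$ turns (b) into $L<bac$ if $h=b$, and into $L>abc$ if $h=2$. The other half of (c) is automatic, since $abc<\frac12<bac$ and $f_2\le\frac12\le f_b$.
\end{proof}

In the rest of this section we use only that $f_a,f_b$ are increasing and that the image of $f_a$ lies below that of $f_b$. Every argument therefore remains valid if we exchange $a$ with $b$ and reverse the order. This \emph{symmetry} exchanges $A$ with $B$ and $\psi_a$ with $\psi_b$.

\subsection{Renormalization}

The set $\psi_a(\Sigma)$ consists of the words that begin with $a$ and do not contain $bb$; the preimage of such a word is found by cutting before each $a$. The map $\psi_a$ is strictly increasing on $\Sigma$, because $\psi_a(aZ)$ begins with $aa$ and $\psi_a(bZ)$ begins with $ab$. Also $\psi_a(u^T)a=a\psi_a(u)^T$ for every finite word $u$, by induction on $|u|$.

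\begin{lemma}\label{lem:renorm}
Let $c=\psi_a(c')$ with $c'\in\Sigma$, and let $v\in\{ab,ba\}$. For each nonempty prefix $w$ of $c'$, the inequality of $(c,vc)$ at $\psi_a(w)$ is equivalent to the inequality of $(c',vc')$ at $w$. All other inequalities of $(c,vc)$ are true.
\end{lemma}

\begin{proof}
Write $\psi=\psi_a$, $L=vc$ and $L'=vc'$. Since $\psi(v)=av$, for every finite word $u$ we have
\begin{equation}\label{eq:renorm}
\psi(u^TL')=\psi(u^T)aL=a\psi(u)^TL.
\end{equation}
Let $c'=uaZ$. The inequality at $\psi(ua)=\psi(u)a$ is $\psi(u)^TL\le b\psi(Z)$. After prefixing $a$ to both sides, it reads $\psi(u^TL')\le\psi(bZ)$, which is equivalent to $u^TL'\le bZ$.

Let $c'=ubZ$. The inequality at $\psi(ub)=\psi(u)ab$ is $a\psi(u)^TL\ge a\psi(Z)$. It reads $\psi(u^TL')\ge\psi(aZ)$, which is equivalent to $u^TL'\ge aZ$.

The remaining prefixes of $c$ are the words $\psi(u)a$ with $c'=ubZ$. There the inequality is $\psi(u)^TL\le bb\,\psi(Z)$. It is true because, by \eqref{eq:renorm}, the left side does not contain $bb$.
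\end{proof}

\begin{proposition}\label{prop:key}
For $c\in\Sigma$ the following are equivalent:
\begin{enumerate}
\item $A(c,abc)$ and $B(c,bac)$ hold;
\item $c$ is standard;
\item $A(c,bac)$ and $B(c,abc)$ hold.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of the three statements is invariant under the symmetry. Since $abc<bac$, (3) implies (1).

(1)$\Rightarrow$(2). We may assume that $c$ begins with $a$. It is enough to show that $c$ does not contain $bb$. Indeed, then $c=\psi_a(c')$, the word $c'$ satisfies (1) by Lemma~\ref{lem:renorm}, and we can repeat the argument indefinitely.

Suppose that $c=u\,bb\,Y$ displays the first occurrence of $bb$. Then $u$ begins and ends with $a$, so the word $u^Tbaa$ begins with $a$ and does not contain $bb$. Hence it has a prefix $(ab)^jaa$, where $j\ge0$ and $|u|\ge2j-1$. This is also a prefix of $X=u^Tbac$.

Condition $B(c,bac)$ at $ub$ gives $X\ge abY$. Therefore $j\ge1$ and $Y=aZ$ for some $Z$. Condition $A(c,abc)$ at $ubba$ now gives $bu^Tabc\le Z$. Combining the two,
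\[
X\ge abaZ\ge abab\,u^Tabc.
\]
Since $u^T$ begins with $(ab)^{j-1}$, the last word begins with $(ab)^jab$. But $X$ begins with $(ab)^jaa$, a contradiction.

(2)$\Rightarrow$(3). We show by induction on $|w|$ that the inequality of $(c,vc)$ at the prefix $w$ holds, for all standard $c$ and both $v\in\{ab,ba\}$. Suppose first that $w$ is a power of one letter, say $w=a^k$, and write $c=wZ$. If $k\ge2$, the inequality $a^{k-1}vc\le bZ$ is clear. If $k=1$, then $vc\le bac=baaZ\le bZ$, because $aY\le Y$ for every $Y\in\Sigma$.

Now suppose that $w$ contains both letters. By symmetry we may assume that $c=\psi_a(c')$ with $c'$ standard. By Lemma~\ref{lem:renorm}, the inequality at $w$ is either true or equivalent to the inequality of $(c',vc')$ at a prefix $w'$ with $\psi_a(w')=w$. Since $w$ contains $b$, we have $|w'|<|w|$, and the induction hypothesis applies.
\end{proof}

\subsection{Standard words and Christoffel pairs}

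Every sequence of letters $(d_n)$ directs a standard word: the nested compact sets $\psi_{d_1}\cdots\psi_{d_n}(\Sigma)$ have a common point, and $\psi_a,\psi_b$ are injective. Sequences of letters also correspond bijectively to paths, the $n$-th step being $\overline V$ if $d_n=a$ and $\overline U$ if $d_n=b$.

\begin{lemma}\label{lem:paths}
Let $(d_n)$ direct $c$, and let $(\alpha_n,\beta_n)$ be the corresponding path.
\begin{enumerate}
\item If $d_k=a$ for all $k>n$, then $ac=\alpha_n^\infty$ and $bc=\beta_n^T(\alpha_n^T)^\infty$.
\item If $d_k=b$ for all $k>n$, then $ac=\alpha_n\beta_n^\infty$ and $bc=(\beta_n^T)^\infty$.
\item If $(d_n)$ is not eventually constant, then $ac=\lim\alpha_n$, $bc=\lim\beta_n^T$, and $c$ is not ultimately periodic.
\end{enumerate}
In particular, the words $\omega$ listed in Theorem~\ref{thm:main} are exactly the words $bc$ and $2c$ with $c$ standard.
\end{lemma}

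\begin{proof}
Write $Z(u,v)$ for the result of substituting $u$ for $a$ and $v$ for $b$ in $Z\in\Sigma$. We claim that
\begin{equation}\label{eq:paths}
ac=\alpha_n\,c_n(\alpha_n,\beta_n),\qquad bc=\beta_n^T\,c_n(\alpha_n^T,\beta_n^T).
\end{equation}
This is trivial for $n=0$. Regrouping the factors $u$ and $v$ gives
\begin{align*}
c_n(u,v)&=c_{n+1}(u,uv)=u\,c_{n+1}(u,vu)&&\text{if }d_{n+1}=a,\\
c_n(u,v)&=v\,c_{n+1}(uv,v)=c_{n+1}(vu,v)&&\text{if }d_{n+1}=b.
\end{align*}
To pass from $n$ to $n+1$, use the middle expressions for $ac$ and the last ones for $bc$.

In case (1) we have $c_n\in\psi_a^j(\Sigma)$ for all $j$, so $c_n=a^\infty$. In case (2), likewise, $c_n=b^\infty$. In case (3), $|\alpha_n|$ and $|\beta_n|$ tend to infinity. All the formulas now follow from \eqref{eq:paths}.

Finally, suppose that $c_n=uv^\infty$. After rotating the period we may assume that $v$ begins with $d=d_{n+1}$. Cutting before each $d$ gives $c_{n+1}=u'(v')^\infty$ with $\psi_d(v')=v$. Here $|v'|<|v|$, unless $v'=v$ is a power of $d$. So if $c$ is ultimately periodic, then for all large $n$ both $c_n$ and $c_{n+1}$ end with $d_{n+1}^\infty$. Hence $(d_n)$ is eventually constant.
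\end{proof}

\subsection{Indeterminate cuts}

The next lemma is needed only for the clause on factorizations in Theorem~\ref{thm:main}(1).

\begin{lemma}\label{lem:fact}
Let $c$ be an ultimately periodic standard word and let $L\in[0,1]$.
\begin{enumerate}
\item If $c\ne b^\infty$, the factorizations $bc=\theta^Tba\,\theta R$ form a finite nonempty set. The longest $\theta$ has the smallest $R$, say $R_0$, and $A(c,L)$ holds if and only if $L\le bR_0$.
\item If $c\ne a^\infty$, the factorizations $ac=\theta^Tab\,\theta R$ form a finite nonempty set. The longest $\theta$ has the largest $R$, say $R_0$, and $B(c,L)$ holds if and only if $L\ge aR_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to prove (1). The inequality of $A(c,L)$ for $c=uaZ$ always holds if $u$ ends in $a$. The other $u$ correspond to the factorizations $bc=\theta^Tba\,Z$, through $u^Tb=b\theta$. For these, condition $A(c,bac)$ from Proposition~\ref{prop:key} says that
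\begin{equation}\label{eq:theta}
\theta\,ac\le Z.
\end{equation}
At the first $a$ of $c$ the word $\theta$ is a (possibly empty) power of $b$, so \eqref{eq:theta} forces $Z$ to begin with $\theta$. Thus a factorization as in (1) exists.

Suppose that $bc=\theta^Tba\,\theta R=\eta^Tba\,\eta S$ with $|\eta|>|\theta|$. Two occurrences of $ba$ cannot overlap, so $\eta^T=\theta^Tba\,w$ for some $w$, and
\[
bc=\theta^T\,ba\,w\,ba\,w^T\,ab\,\theta S.
\]
Condition $B(c,abc)$ at the last displayed $b$ gives
\[
\theta S\le w\,ab\cdots<w\,ba\cdots=\theta R.
\]
Hence $S<R$. As $c$ has finitely many distinct suffixes, there are finitely many factorizations, and the longest has the smallest $R$.

When $Z=\theta R$ we have $bZ=u^TbR$, so the inequality of $(c,L)$ at $ua$ is equivalent to $L\le bR$. Thus $A(c,L)$ implies $L\le bR_0$. For the converse it is enough to verify $A(c,bR_0)$, which says that $\theta R_0\le Z$ whenever $bc=\theta^Tba\,Z$. If $Z=\theta R$, this is the inequality $R_0\le R$. If $Z$ does not begin with $\theta$, it follows from \eqref{eq:theta}, since the first difference lies within $\theta$.
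\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proof}

\subsection{Sufficiency of the conditions}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:paths}, $\omega=hc$ with $h\in\{b,2\}$ and $c$ standard. Put $L=f_h(t)$. By Proposition~\ref{prop:key}, $A(c,L)$ holds if $L\le bac$, and $B(c,L)$ holds if $L\ge abc$.

Let $h=b$. Then $L\ge\frac12>abc$, so $B(c,L)$ holds. If $c=b^\infty$, then $A(c,L)$ is vacuous. Otherwise the hypothesis on $t$ says that $L<bR_0$ in case (1) and that $L<bac$ in case (2). So $A(c,L)$ holds too, by Lemma~\ref{lem:fact} in case (1).

Let $h=2$. Then $L\le\frac12<bac$, so $A(c,L)$ holds. If $c=a^\infty$, then $B(c,L)$ is vacuous. Otherwise the hypothesis says that $L>aR_0$ in case (1) and that $L>abc$ in case (2), and again $B(c,L)$ holds.

By Lemma~\ref{lem:cuts}(2), all bad positions lie in $\{1,\dots,N+1\}$, and $N+1$ is good if $t\le\frac12$. If $t>\frac12$, then $N\ge1$ and $x_N=1$, so $N$ is good. In both cases there are at most $N$ bad positions.
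\end{proof}

\subsection{Characterization}

\begin{lemma}\label{lem:even}
If \eqref{eq:main} has finitely many solutions and $N=N(x)$, then $\omega=hc$ with $h\in\{b,2\}$ and $c\in\Sigma$.
\end{lemma}

\begin{proof}
All digits of $\omega$ are $1$ or $2$, and \eqref{eq:good} holds at each digit $2$. We first prove two implications for $n\ge N$.

(i) \emph{If $x_{n+1}x_{n+2}=12$, then $\ell_n\ge b^\infty$.} Put $y=\ell_{n+1}=f_1(\ell_n)\ge\frac12$ and $z=r_{n+3}$. Position $n+2$ gives $r_{n+2}\le1-y\le\frac12$, so $x_{n+3}=2$. By \eqref{eq:identity}, positions $n+2$ and $n+3$ give
\[
y\le1-f_2(z)=f_b(z),\qquad z\le1-f_2(y)=f_b(y).
\]
Thus $y\le f_{bb}(y)$. Since $f_{bb}$ is a contraction fixing $b^\infty$, we get $y\le b^\infty$, and so $\ell_n\ge b^\infty$.

(ii) \emph{If $x_{n+1}x_{n+2}=21$, then $\ell_n\le a^\infty$.} Put $y=\ell_n$ and $z=r_{n+4}$. As $\frac25<a^\infty$, we may assume that $y>\frac25$. Position $n+1$ then gives $f_b(0)=\frac12<r_{n+1}<\frac35=f_b(\frac12)$, so $x_{n+2}x_{n+3}x_{n+4}=112$. Positions $n+1$ and $n+4$ give
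\[
y\le1-f_b(f_2(z))=f_a(z),\qquad z\le1-f_b(f_2(y))=f_a(y).
\]
Thus $y\le f_{aa}(y)$, and so $y\le a^\infty$.

Since $N=0$ or $\lambda_N=1/t+\omega>3$, inequality \eqref{eq:last} holds. In particular $\ell_N=t<\frac12<b^\infty$, so by (i) the word $\omega$ begins with some $h\in\{b,2\}$. The number $f_h(t)$ lies in the open interval $I=(a^\infty,b^\infty)$. Indeed, if $h=b$, then $\frac12\le f_b(t)<b^\infty$. If $h=2$, then $\omega<\frac12$, so \eqref{eq:last} gives $t<\frac25<a^\infty$, and $a^\infty<f_2(t)\le\frac12$.

So $\ell_n\in I$ when $n$ is the position of the last digit of $h$. Whenever $n\ge N$ and $\ell_n\in I$, (i) and (ii) show that $x_{n+1}x_{n+2}\in\{a,b\}$. Then $\ell_{n+2}\in I$, because $f_a$ and $f_b$ map $I$ into itself. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $N=N(x)$. Write $\omega=hc$ as in Lemma~\ref{lem:even}, and put $L=f_h(t)=[0;h,x_N,\dots,x_1]$. By Lemma~\ref{lem:cuts} we have $A(c,L)$, $B(c,L)$ and $abc<L<bac$. Hence $A(c,abc)$ and $B(c,bac)$ hold, and $c$ is standard by Proposition~\ref{prop:key}.

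Conversely, suppose that $c$ is standard and $abc<L<bac$. Proposition~\ref{prop:key} gives $A(c,L)$ and $B(c,L)$. By Lemma~\ref{lem:cuts}(3), we have $t<\frac12$, and either $N=0$ or $N$ is bad. By Lemma~\ref{lem:cuts}(2), all later positions are good.
\end{proof}

\begin{proof}[Proof of the direct part of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:sharp}, $\omega=bc$ or $2\omega=ac$ with $c$ standard, and Lemma~\ref{lem:paths} gives the stated forms of $\omega$. In case (2) we have $ac=\lim\alpha_n$ and $bc=\lim\beta_n^T$, so the bounds on $t$ are those of Lemma~\ref{lem:cuts}(3).

In case (1), let $\omega\ne a^\infty,b^\infty$. By Lemma~\ref{lem:fact}, factorizations \eqref{eq:fact} exist and one of them is longest. Since $A(c,L)$ and $B(c,L)$ hold, the same lemma shows that each factorization satisfies $f_b(t)\le bR$ if $h=b$, and $f_2(t)\ge aR$ if $h=2$. These inequalities say that $t\le[0;R]$ and $t\le[0;2,R]$, respectively. They are strict because $t$ is rational.
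\end{proof}

\section{A remark on the factorization}\label{sec:remarks}

Take $(\alpha,\beta)=\overline U\,\overline V\,\overline U\,\overline V(a,b)=(aabaabab,\,aabab)$ and
\[
\omega=\beta^T(\alpha^T)^\infty=babaa\,(babaabaa)^\infty.
\]
This word has the three factorizations
\[
\omega=\underline{ba}\,R_1=ba\,\underline{ba}\,ab\,R_2=babaaba\,\underline{ba}\,abaabab\,R_3
\]
of the form \eqref{eq:fact}, where $R_1,R_2,R_3$ begin with $b$, $ab$, $aa$, respectively. The number $x=[0;3,\omega]$ has $N(x)=1$ by Theorem~\ref{thm:sharp} and Lemma~\ref{lem:cuts}(3), since $t=\frac13<\frac25\le ac$. So the factorization in Theorem~\ref{thm:main} need not be unique.

Now take $x=[0;2,\omega]$ and $N=1$. Then $R_3<R_2<t=\frac12<R_1$, so \eqref{eq:factineq} holds for the first factorization. By the proofs of Lemmas~\ref{lem:cuts} and~\ref{lem:fact}, each of the other two gives a bad position, and \eqref{eq:main} has more than $N$ solutions. Thus the longest factorization cannot be replaced by an arbitrary one in the converse.

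\begin{thebibliography}{99}

\bibitem{AK} S. Akiyama and H. Kaneko, \emph{Multiplicative analogue of Markoff--Lagrange spectrum and Pisot numbers}, arXiv:1911.06170.

\bibitem{AG} J.-P. Allouche and A. Glen, \emph{Extremal properties of (epi)Sturmian sequences and distribution modulo $1$}, arXiv:0907.2430.

\bibitem{Bombieri} E. Bombieri, \emph{Continued fractions and the Markoff tree}, Expo. Math. \textbf{25} (2007), 187--213.

\bibitem{Bugeaud} Y. Bugeaud, \emph{Automatic continued fractions are transcendental or quadratic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 1005--1022.

\bibitem{CEM} Z. Cao, H. Erazo and C. G. Moreira, \emph{On very badly approximable numbers}, arXiv preprint, February 2026.

\bibitem{DEZ} A. De Luca, M. Edson and L. Q. Zamboni, \emph{Extremal values of semi-regular continuants and codings of interval exchange transformations}, arXiv:2105.00496.

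\bibitem{Florek} J. Florek, \emph{Roots of Markoff quadratic forms as strongly badly approximable numbers}, arXiv:1106.1844.

\bibitem{Gurwood} C. Gurwood, PhD thesis, 1976; cited after \cite{CEM}.

\bibitem{Harcos} G. Harcos, undergraduate thesis (in Hungarian), 1996; cited after \cite{CEM}.

\bibitem{JP} J. Justin and G. Pirillo, \emph{Episturmian words and episturmian morphisms}, Theoret. Comput. Sci. \textbf{276} (2002), 281--313.

\bibitem{Khinchin} A. Ya. Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.

\bibitem{Markoff} A. Markoff, \emph{Sur les formes quadratiques binaires ind\'efinies}, Math. Ann. \textbf{15} (1879), 381--406, and \textbf{17} (1880), 379--399.

\bibitem{Reu} C. Reutenauer, \emph{On Markoff's property and Sturmian words}, Math. Ann. \textbf{336} (2006), 1--12.

\bibitem{ReuBook} C. Reutenauer, \emph{From Christoffel Words to Markoff Numbers}, Oxford University Press, 2019.

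\bibitem{Roy} D. Roy, \emph{Markoff--Lagrange spectrum and extremal numbers}, Acta Math. \textbf{206} (2011), 325--362; numbering as in arXiv:0906.0611.

\end{thebibliography}

\end{document}
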